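\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\id}{{\rm id}}
\newcommand{\supp}{{\rm supp}}

\begin{document}

\title[Networks from Gene Family Sizes]{Every Phylogenetic Network Is Reconstructable, up to Stacks, from Gene Family Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A rooted phylogenetic network describes how a set $X$ of species arose through speciation and reticulation. Its ancestral profile, which counts the paths from each ancestor to each species, determines the network if it is a binary stack-free orchard network. It does not do so in general, and it is not directly measurable. Here we ask what can be recovered from a related quantity that is routinely measured, the distribution of gene family sizes in each genome. We use the standard birth--death model of gene gain, duplication, and loss, with lineage-specific rates, and let a reticulation pool the genes of its parents, as in allopolyploidy. We show that, for generic rates, these $|X|$ one-dimensional distributions determine every phylogenetic network up to the order of consecutive reticulations, and that this ambiguity cannot be removed. There is no restriction on the class or level of the network. The proof reads the ancestral profile from the singularities of generating functions, and gives a reconstruction algorithm that is polynomial in the size of the network and its largest ploidy. If, instead, each family follows a single parent at each reticulation, then the same data determine the whole network.
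\end{abstract}

\maketitle

\section{Introduction}

Hybridisation and polyploidy bring together lineages that had earlier separated, and so the history of many groups of species is a network rather than a tree. The first question to ask about inferring such a history is whether the present-day species hold enough information to determine it. For trees, this is true of many kinds of data. For networks, it can fail even when all of the displayed trees are known together with their branch lengths~\cite{par15}, and positive results have come with restrictions on the network. These results are of two broad kinds.

The first kind is combinatorial. Cardona et al.~\cite{car08, car09} showed that the numbers of paths from each vertex to each leaf encode tree-child networks and certain tree-sibling networks. Erd\H{o}s, Semple, and Steel~\cite{erd19} called this information the `ancestral profile' and extended the result to orchard networks. Bai et al.~\cite{bai21} later showed that uniqueness requires the network to have no `stack', that is, no reticulation whose child is a reticulation. Enriched path counts encode further kinds of orchard network~\cite{car24, rei24, rib26}. This line of work has two limitations, both pointed out in~\cite{erd19}. The profile does not determine an arbitrary network, and it asks us to recognise individual ancestors and count their paths, which we have no means of doing.

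The second kind is statistical, and concerns the distribution of data such as gene trees or aligned sequences under a stochastic model. Here the theory is well developed for level-$1$ networks, and reaches some networks of higher level, notably a class of galled tree-child networks~\cite{all25}. See~\cite{sol26} for a recent survey. The data are real, but the classes are narrow.

In this paper, we obtain a result that uses measurable data and holds for all networks. It is suggested in~\cite{erd19} that path counts might be recorded by pieces of genome that are handed on from both parents at a reticulation. Genes in polyploids behave in this way. If nothing else happened, a gene gained by an ancestor $v$ would have one copy in a species $x$ for each path from $v$ to $x$. In reality, genes are also duplicated and lost, and the ancestor that gained a gene is unknown. What remains to be seen in the genome of $x$ is a histogram, giving the proportion of gene families with one member, two members, and so on.

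We show that, under the usual model for these processes and for generic rates, the histograms still contain the ancestral profile. They also contain enough to separate the networks that the profile confuses. Our main result says that they determine every network up to the order of the reticulations within each stack. Only one distribution per species is used, and no joint information about different species is needed. The result is one of identifiability. It assumes exact distributions, and we prove no bound on the number of families needed in practice.

The model is the gain--loss--duplication model of Cs\H{u}r\"{o}s and Mikl\'{o}s~\cite{csu21, csu09}, which goes back to Kendall~\cite{ken48} and is widely used on trees. Related models are used to detect whole-genome duplications from gene counts~\cite{rab14, zwa20}, and path counts have been studied as ploidy levels in~\cite{hub21}. Species trees are known to be identifiable from gene trees under duplication and loss~\cite{leg21}. We know of no earlier identifiability theorem for networks from gene counts. Our polynomials resemble the recursively defined invariants of Liu~\cite{liu21} and Pons et al.~\cite{pon22}. Those invariants are multivariate and are designed to encode a graph, whereas ours are univariate and are dictated by the model.

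The next section defines the model and states the results. Section~\ref{prelimsec} expresses the size distributions in terms of one tuple of polynomials for each arc. Section~\ref{succsec} contains the main structural argument, which recovers adjacencies from linear relations among products of these tuples. Theorem~\ref{main1} is proved in Section~\ref{proofsec}. Section~\ref{switchsec} treats reticulations at which a family follows just one parent, and Section~\ref{last} lists some open questions.

\section{Main Result}

Let $X$ be a non-empty finite set. All paths are directed.

\noindent {\bf Phylogenetic networks.} A {\em phylogenetic network on $X$} is a finite acyclic directed graph, with parallel arcs allowed, in which each vertex is one of the following:
\begin{enumerate}[(i)]
\item the unique {\em root} $\rho$, of in-degree zero and out-degree two;
\item a {\em leaf}, of in-degree one and out-degree zero, the set of leaves being $X$;
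\item a {\em tree vertex}, of in-degree one and out-degree two; or
\item a {\em reticulation}, of in-degree at least two and out-degree one.
\end{enumerate}
The network is {\em binary} if every reticulation has in-degree two. Two parallel arcs represent a whole-genome duplication. We attach an extra arc $e_0$, with head $\rho$ and no tail, and from now on count $\rho$ as a tree vertex. The set of arcs, including $e_0$, is denoted by $E$. Isomorphisms are required to fix each element of $X$.

\noindent {\bf Stacks and bundles.} A {\em stack} is an arc joining two reticulations. Following~\cite{bai21}, the {\em stack identification} $\id(\cN)$ of a network $\cN$ is obtained by contracting all such arcs. Thus $\id(\cN)=\cN$ if $\cN$ is stack-free.

A {\em node} is a tree vertex or a leaf. If we follow an arc $e$ and continue through any reticulations that we meet, we arrive at a unique node, the {\em target} of $e$. The {\em bundle} $E_v$ of a node $v$ is the set of arcs with target $v$. A bundle has at least three arcs if the parent of $v$ is a reticulation, and exactly one otherwise. The two {\em successors} of a tree vertex are the targets of its two out-arcs, and they may be equal. The successors of the tree vertices determine $\id(\cN)$: join each tree vertex to its successors, and insert one reticulation above each node that receives more than one arc.

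\noindent {\bf Ancestral profiles.} For a vertex $v$ and a leaf $x$, let $\sigma_x(v)$ be the number of paths from $v$ to $x$, and let $\sigma(v)=(\sigma_x(v))_{x\in X}$. The {\em ancestral profile} amounts to the multiset of the vectors $\sigma(v)$ over the non-leaf vertices. The {\em support} $\supp(v)$ is the set of leaves reachable from $v$, and the {\em size} of $v$ is $|v|=\sum_x\sigma_x(v)$. For an arc $e$ with target $v$, we write $\sigma(e)=\sigma(v)$ and $|e|=|v|$. If $u$ has successors $v$ and $w$, then $\sigma(u)=\sigma(v)+\sigma(w)$. In particular, the leaves are the only nodes of size one. We call $v$ a {\em major} successor of $u$ if $|v|\ge |w|$.

\noindent {\bf Gene families.} A gene family evolves down the network as follows. Along an arc $e$, for a time $t_e>0$, each copy independently duplicates at rate $\lambda_e>0$ and is lost at rate $\mu_e>0$, and new copies are gained at rate $\kappa_e\lambda_e>0$. No copies enter $e_0$, so the number at the root has the usual negative binomial distribution. At a tree vertex, every copy is passed to both out-arcs. At a reticulation, the copies arriving on all of the in-arcs are pooled and passed to the out-arc. Let $\xi_x$ be the number of copies at the leaf $x$. We call its law the {\em size distribution at $x$}.

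The effect of one arc is classical (see~\cite[Section~2]{csu21}). There are $p, q\in (0, 1)$ such that a copy entering $e$ leaves no descendants at the head of $e$ with probability $p$, and leaves $j\ge 1$ with probability $(1-p)(1-q)q^{j-1}$. The number of copies at the head that derive from gains on $e$ is negative binomial with parameters $\kappa_e$ and $q$. For each fixed $t_e$, every pair $(p, q)$ arises from some choice of rates. Put $m_e=(1-p)/(1-q)$ and $c_e=q/(1-q)$. Evaluated at $1-z$, the probability generating functions of these two numbers are
\begin{equation}
1-\frac{m_ez}{1+c_ez}\qquad\text{and}\qquad (1+c_ez)^{-\kappa_e}.
\label{arc}
\end{equation}
We therefore take the parameter space of $\cN$ to be the open set
$$\Theta_{\cN}=\{(m_e, c_e, \kappa_e)_{e\in E}: c_e>0,\ \kappa_e>0,\ 0<m_e<1+c_e\}.$$
Retaining each copy with some fixed probability as it enters $e$ just multiplies $m_e$ by that probability, so partial retention is included.

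\noindent {\bf Main result.} In Section~\ref{proofsec}, we associate with each network $\cN$ a non-zero polynomial $\Delta_{\cN}$ in its parameters. The pair $(\cN, \theta)$, where $\theta\in\Theta_{\cN}$, is {\em regular} if $\Delta_{\cN}(\theta)\neq 0$. Thus the pair is regular for all $\theta$ outside a closed set of measure zero.

\begin{theorem}
Let $\cN$ be a phylogenetic network on $X$, and let $(\cN, \theta)$ be regular.
\begin{enumerate}[{\rm (i)}]
\item If a regular pair $(\cN', \theta')$ on $X$ gives the same size distribution as $(\cN, \theta)$ at each leaf, then $\id(\cN')$ is isomorphic to $\id(\cN)$.

\item Let $d\ge \max_x\sum_{e\in E}\sigma_x(e)$. Then $\id(\cN)$ can be reconstructed from the first $2d$ moments of each size distribution. This takes a number of arithmetic operations polynomial in $d|X|$, together with finding the roots of $|X|$ polynomials of degree at most $d$. If $\theta$ is rational, the whole procedure runs in time polynomial in the length of its input.
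\end{enumerate}
\label{main1}
\end{theorem}

One may take $d=|E|\max_x\sigma_x(\rho)$, where $\sigma_x(\rho)$ is the ploidy of $x$ relative to the root. The ploidy can be exponential in $|E|$, so the bound in (ii) is not polynomial in $|E|$ alone. The next proposition shows that the stack identification is the most that gene counts can determine.

\begin{proposition}
Let $\cN$ and $\cN'$ be binary networks with isomorphic stack identifications. Then there is a homeomorphism between non-empty open subsets of $\Theta_{\cN}$ and $\Theta_{\cN'}$ under which the joint distribution of $(\xi_x)_{x\in X}$ is preserved.
\label{sharp}
\end{proposition}

For comparison, the result of~\cite{erd19}, in the corrected form of~\cite{bai21}, is as follows for binary networks without parallel arcs. We do not use it below, and refer to~\cite{erd19} for the definition of an orchard network.

\begin{theorem}
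Let $\cN$ and $\cN'$ be binary networks with the same ancestral profile, and suppose that $\cN$ is orchard. If $\cN$ is stack-free, then $\cN'$ is isomorphic to $\cN$. If $\cN'$ is orchard, then $\id(\cN')$ is isomorphic to $\id(\cN)$.
\end{theorem}

The ancestral profile of a binary network can be computed from its stack identification, so Theorem~\ref{main1} shows that the profile is observable in principle. The size distributions hold strictly more information. To see this, write $u=(v, w)$ to mean that $u$ has successors $v$ and $w$, and let $X=\{1, 2, 3, 4\}$. Take tree vertices
$$a=(1, 2),\qquad b=(2, 3),\qquad v=(a, 3),\qquad w=(b, 1).$$
Complete the network $\cN_1$ with $u=(v, 4)$ and $\rho=(u, w)$, and the network $\cN_2$ with $u=(w, 4)$ and $\rho=(u, v)$. Both are binary and stack-free, and they have the same profile because $\sigma(v)=\sigma(w)$. They are not isomorphic, since the parent of $4$ is above a vertex with support $\{1, 2\}$ in $\cN_1$ but not in $\cN_2$. By Theorem~\ref{main1}, generic size distributions tell them apart.

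Pooling describes polyploidy. In homoploid hybridisation, a locus is instead inherited from one parent. In the {\em switching model}, each reticulation independently chooses one in-arc $e$, with probability $\gamma_e>0$, and passes on only the copies arriving along $e$. Everything else is unchanged. This model is easier to analyse, and here even the stacks are determined.

\begin{theorem}
Let $\cN$ and $\cN'$ be phylogenetic networks on $X$ under the switching model. Suppose that, in each of them, no $\kappa_e$ is an integer and no two of the $\kappa_e$ differ by an integer. If they give the same size distribution at each leaf, then there is an isomorphism from $\cN$ to $\cN'$ preserving every $\kappa_e$ and $\gamma_e$.
\label{main2}
\end{theorem}

Three comments on these statements are in order. First, some condition on the rates is necessary. If all arcs of a tree have the same rates and the root is in the stationary distribution, then every leaf has that distribution, whatever the tree. Our results depend on rates varying among lineages. Second, a single genome does not reveal how many families are absent from it. We show in Section~\ref{switchsec} that this does not affect identifiability. Third, Theorem~\ref{main1} yields a statistically consistent estimator (Corollary~\ref{consistent}).

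\section{Preliminary Lemmas}
\label{prelimsec}

Let $R$ be the ring of tuples $a=(a_x)_{x\in X}$ of polynomials in $z$ whose entries all have the same constant term, denoted $a(0)$. The operations are entrywise, and so an element with $a(0)\neq 0$ is not a zero divisor. A {\em point} is a pair $r=(x, \zeta)$, where $x\in X$ and $\zeta$ is a scalar. We write $a(r)=a_x(\zeta)$, and call $r$ a {\em root} of $a$ if $a(r)=0$. Linear spans are denoted by angle brackets. For subspaces $A$ and $B$ of $R$, the span of all products $ab$ with $a\in A$ and $b\in B$ is denoted by $AB$.

We begin by changing parameters. If the head of $e$ is a node, set $M_e=m_e$ and $C_e=c_e$. If it is a reticulation with out-arc $k$, set
$$M_e=m_eM_k\qquad\text{and}\qquad C_e=C_k+c_eM_k.$$
The {\em weight} of $e$ is
$$\omega_e=\kappa_e-\sum_g\kappa_g,$$
where $g$ runs over the arcs entering the tail of $e$. The map $(m, c, \kappa)\mapsto (M, C, \omega)$ is polynomial and has a rational inverse.

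Next we define elements $Q_v$, $T_v$, and $P_e$ of $R$, working upwards from the leaves. For a leaf $v$, let $Q_v=1$, and let $T_v$ have entry $z$ at $v$ and entry $0$ elsewhere. For a node $v$ and an arc $e\in E_v$, let
$$P_e=Q_v+C_eT_v.$$
For a tree vertex $u$ with out-arcs $f\in E_v$ and $h\in E_w$, let
\begin{equation}
Q_u=P_fP_h\quad\text{and}\quad T_u=M_fT_vP_h+M_hT_wP_f-M_fM_hT_vT_w.
\label{rec}
\end{equation}
Observe that $P_e(0)=Q_v(0)=1$ and $T_v(0)=0$.

\begin{lemma}
Let $G_x(z)=\mathbb E[(1-z)^{\xi_x}]$. Then, for all small $z\ge 0$,
$$G_x(z)=\prod_{e\in E}P_{e, x}(z)^{-\omega_e}.$$
\label{product}
\end{lemma}

\begin{proof}
For a vertex $y$, let $U_y$ be the tuple whose entry at $x$ is $1-\mathbb E[(1-z)^{\eta}]$, where $\eta$ is the number of copies at $x$ descended from one copy at $y$. Define $U_e$ in the same way for one copy entering the arc $e$. Copies evolve independently, so (\ref{arc}) gives $U_e=m_eU_y/(1+c_eU_y)$, where $y$ is the head of $e$. Also, $U_y=U_k$ if $y$ is a reticulation with out-arc $k$, and $1-U_y=(1-U_f)(1-U_h)$ if $y$ is a tree vertex with out-arcs $f$ and $h$. By induction from the leaves, $U_v=T_v/Q_v$ for each node $v$, and $U_e=M_eT_v/P_e$ for each $e\in E_v$. Therefore, if $y$ is the head of $e$, then
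$$1+c_eU_y=P_e\Big/\prod_{g}P_g,$$
where $g$ runs over the arcs leaving $y$. The gains on different arcs contribute independently to $\xi_x$, and those on $e$ contribute the factor $(1+c_eU_{y, x})^{-\kappa_e}$ to $G_x$. Multiplying these factors gives the lemma.
\end{proof}

For the rest of this section and all of the next, the $M_e$ and $C_e$ are independent indeterminates. Scalars are taken from an algebraic closure of the field that they generate over $\mathbb Q$. An element of $R$ is {\em free} of an indeterminate if its coefficients do not involve it. Now $Q_v$ and $T_v$ involve only the parameters of arcs that leave a tree vertex reachable from $v$. Since sizes strictly decrease from a tree vertex to its successors, we have the following.
\begin{enumerate}[(F1)]
\item If $|v|\le |e|$, then $Q_v$ and $T_v$ are free of $C_e$. Hence so is $P_g$ whenever $g\neq e$ and $|g|\le |e|$.

\item Let $u$ be a tree vertex with out-arcs $f$ and $h$, and let $v\neq u$ be a node with $|v|\le |u|$. Then $Q_v$, $T_v$, and each $P_g$ with $g\in E_v$ are free of $M_f$ and $M_h$.
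\end{enumerate}
Let $K_e$ be the algebraic closure of the field generated by the indeterminates other than $C_e$. For $u$ as in (F2), let $L_u$ be the algebraic closure of the field generated by those other than $M_f$ and $M_h$. Lastly, let $Z_e$ be the set of roots of $P_e$.

\begin{lemma}
Let $v$ be a node, let $e\in E_v$, and let $x\in X$.
\begin{enumerate}[{\rm (i)}]
\item $Q_v$ and $T_v$ have no common root. The larger of the degrees of $Q_{v, x}$ and $T_{v, x}$ is $\sigma_x(v)$, and $T_{v, x}\neq 0$ if and only if $x\in\supp(v)$.

\item $P_{e, x}$ has degree $\sigma_x(v)$ and has no repeated root. If $r=(x, \zeta)\in Z_e$, then $T_v(r)\neq 0$ and $\zeta\notin K_e$.

\item $Z_e\cap Z_g=\emptyset$ for every arc $g\neq e$ with $|g|\le |e|$.
\end{enumerate}
In particular, the sets $Z_e$ are non-empty and pairwise disjoint.
\label{roots}
\end{lemma}

\begin{proof}
We first deduce (ii) and (iii) from (i). If $x\notin\supp(v)$, then $P_{e, x}=1$, so assume that $x\in \supp(v)$. By (F1), the leading terms of $Q_{v, x}$ and $C_eT_{v, x}$ cannot cancel, and this gives the degree. Let $r=(x, \zeta)\in Z_e$. Then $T_v(r)\neq 0$, as otherwise $r$ would also be a root of $Q_v$. Thus $C_e=-Q_v(r)/T_v(r)$, and so $\zeta\notin K_e$. It follows that $\zeta$ is not a root of any non-zero polynomial that is free of $C_e$. Applied to $P_{g, x}$, this proves (iii). Applied to the Wronskian of $Q_{v, x}$ and $T_{v, x}$, which is non-zero because their ratio is not constant, it shows that $\zeta$ is a simple root.

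We now prove (i) by induction on size. It is clear for leaves, so let $u$ be a tree vertex with out-arcs $f\in E_v$ and $h\in E_w$. By (\ref{rec}) and induction, $Q_{u, x}$ has degree $\sigma_x(u)$, and $T_{u, x}$ has degree at most $\sigma_x(u)$ and is zero if $x\notin\supp(u)$. The coefficient of $z$ in $T_{u, x}$ is a sum of one monomial in the $M_g$ for each path from $u$ to $x$, so it is non-zero if $x\in\supp(u)$. Now let $r\in Z_f$. By induction, $T_v(r)$ and $P_h(r)$ are non-zero, and (\ref{rec}) gives
\begin{equation}
T_u(r)=M_f\,T_v(r)\,P_h(r)\,\bigl(1-M_h\tau(r)\bigr),\quad\text{where } \tau=T_w/P_h.
\label{value}
\end{equation}
By (F2), the values $T_v(r)$, $P_h(r)$, and $\tau(r)$ lie in $L_u$. Hence $T_u(r)\neq 0$. The same holds for $r\in Z_h$, and so $Q_u$ and $T_u$ have no common root.
\end{proof}

The {\em pencil} of a node $v$ is the two-dimensional space $A_v=\langle Q_v, T_v\rangle$. Note that $A_v=\langle P_e, T_v\rangle=\langle P_e, Q_v\rangle$ for each $e\in E_v$. For a tree vertex $u$ with out-arcs $f\in E_v$ and $h\in E_w$, let
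$$\Lambda_u=A_vA_w=\langle P_fP_h,\ T_vP_h,\ T_wP_f,\ T_vT_w\rangle.$$
The next lemma says that $P_e$ behaves as a general member of this space.

\begin{lemma}
Let $u$ be a tree vertex with out-arcs $f$ and $h$, and let $e\in E_u$. Then $P_e\in\Lambda_u$ and $\dim\Lambda_u\ge 3$. Furthermore, if a subspace $W$ contains $P_e$ and is spanned by finitely many elements free of $C_e$, $M_f$, and $M_h$, then $\Lambda_u\subseteq W$.
\label{general}
\end{lemma}

\begin{proof}
Let $v$ and $w$ be the targets of $f$ and $h$. By (\ref{rec}),
$$P_e=P_fP_h+C_eM_f\,T_vP_h+C_eM_h\,T_wP_f-C_eM_fM_h\,T_vT_w,$$
so $P_e\in\Lambda_u$. The four spanning elements of $\Lambda_u$ are free of $C_e$, $M_f$, and $M_h$, and $W$ is defined by linear equations that are also free of them. Substituting $P_e$ into these equations and comparing coefficients of the four distinct monomials shows that $\Lambda_u\subseteq W$. For the dimension, suppose that
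$$\alpha P_fP_h+\beta T_vP_h+\delta T_wP_f=0.$$
The constant term gives $\alpha=0$. Evaluating at a point of $Z_f$ gives $\beta=0$, and then $\delta=0$.
\end{proof}

\begin{corollary}
The following hold.
\begin{enumerate}[{\rm (i)}]
\item If $v$ is a node, $\sigma(e)=\sigma(v)$, and $P_e\in A_v$, then $e\in E_v$.

\item Three distinct arcs $e, g, k$ with $\sigma(e)=\sigma(g)=\sigma(k)$ lie in one bundle if and only if $P_e, P_g, P_k$ are linearly dependent.
\end{enumerate}
\label{bundles}
\end{corollary}

\begin{proof}
For (i), suppose that the target $u$ of $e$ is not $v$. As $\sigma(u)=\sigma(v)$, the node $u$ is not a leaf. By (F1) and (F2), Lemma~\ref{general} applies with $W=A_v$. This puts $\Lambda_u$ inside a two-dimensional space, a contradiction.

For (ii), three arcs in $E_v$ give three elements of $A_v$, and these are dependent. Conversely, suppose that the arcs are not in one bundle. Then one of them, $e$ say, has a target $u$ that is shared by neither of the others, and again $u$ is not a leaf. No two of $P_e, P_g, P_k$ are proportional, as their roots differ. So a dependence would give $P_e\in\langle P_g, P_k\rangle$, and Lemma~\ref{general} yields the same contradiction.
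\end{proof}

Since no bundle has exactly two arcs, Corollary~\ref{bundles}(ii) determines the partition of $E$ into bundles. The last lemma of this section describes when a member of one pencil can vanish at all of the roots of a member of another.

\begin{lemma}
Let $v$ and $w$ be nodes with $|v|\ge |w|$, and let $e\in E_v$. Suppose that a non-zero element $b$ of $A_w$ vanishes on $Z_e$. Then either
\begin{enumerate}[{\rm (i)}]
\item $\supp(v)\cap\supp(w)=\emptyset$ and $b$ is a scalar multiple of $T_w$, or

\item $v=w$ and $b$ is a scalar multiple of $P_e$.
\end{enumerate}
\label{vanish}
\end{lemma}

\begin{proof}
If $b(0)=0$, then $b$ is a scalar multiple of $T_w$. If some leaf $x$ were in both supports, then $T_{w, x}$ would be a non-zero polynomial, free of $C_e$, that vanishes at a root of $P_{e, x}$. This contradicts Lemma~\ref{roots}(ii), so (i) holds.

Otherwise, we may assume that $b(0)=1$. For each $x$, the polynomial $b_x$ is non-zero, has degree at most $\sigma_x(w)$, and is divisible by $P_{e, x}$. Hence $\sigma_x(v)\le\sigma_x(w)$ for all $x$. As $|v|\ge |w|$, it follows that $\sigma(v)=\sigma(w)$, and so $b=P_e$. By Corollary~\ref{bundles}(i), $v=w$.
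\end{proof}

\section{One Successor Is Enough}
\label{succsec}

Suppose that we are given the elements $P_e$, but not the network. Their degrees give the vectors $\sigma(e)$, and Corollary~\ref{bundles} gives the nodes. It remains to find the successors of each tree vertex $u$. We first compute $\Lambda_u$, then show that a major successor determines the other, and finally find a major successor.

A {\em trial pencil} for an arc $f$ is the space $\langle P_f, 1\rangle$ if $|f|=1$, and is any space $\langle P_f, P_gP_k\rangle$ with $\sigma(g)+\sigma(k)=\sigma(f)$ otherwise. A {\em trial space} for $u$ is a product $AB$, where $A$ and $B$ are trial pencils for arcs $f$ and $h$ with $\sigma(f)+\sigma(h)=\sigma(u)$.

\begin{lemma}
Let $u$ be a tree vertex and let $e\in E_u$. Amongst the trial spaces for $u$ that contain $P_e$, the space $\Lambda_u$ is the unique one of least dimension.
\label{trial}
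\end{lemma}

\begin{proof}
If $f\in E_v$, then $A_v=\langle P_f, Q_v\rangle$ is a trial pencil for $f$. Hence $\Lambda_u$ is a trial space, and it contains $P_e$. Every trial space for $u$ is built from arcs of size less than $|u|$. By (F1), (F2), and Lemma~\ref{general}, any that contains $P_e$ also contains $\Lambda_u$.
\end{proof}

\begin{lemma}
Let $u$ be a tree vertex with successors $v$ and $w$, where $v$ is major, and let $e\in E_v$. For all $S\in R$, we have $SP_e\in\Lambda_u$ if and only if $S\in A_w$. Consequently, $E_w$ is the set of arcs $g$ such that $\sigma(g)=\sigma(u)-\sigma(v)$ and $P_gP_e\in\Lambda_u$.
\label{other}
\end{lemma}

\begin{proof}
If $S\in A_w$, then clearly $SP_e\in\Lambda_u$. Conversely, suppose that
$$SP_e=P_eb_1+T_vb_2,$$
where $b_1, b_2\in A_w$. As $T_v$ has no root in $Z_e$, the element $b_2$ vanishes on $Z_e$. If $b_2=0$, or if Lemma~\ref{vanish}(i) holds, then $T_vb_2=0$. If Lemma~\ref{vanish}(ii) holds, then $T_vb_2$ is a scalar multiple of $P_eT_w$. In each case $SP_e\in P_eA_w$, and so $S\in A_w$. The last statement follows from Corollary~\ref{bundles}(i).
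\end{proof}

The space $\Lambda_u$ need not identify a major successor of $u$. For example, if $u$ has size three, then $\Lambda_u$ may contain every element of $R$ of the appropriate degrees. The missing information is found one level higher in the network.

Let $u$ and $u'$ be tree vertices such that $u'$ has successors $u$ and $w'$, where possibly $w'=u$. An ordered pair $(f', h')$ of distinct arcs is {\em admissible} for $u$ and $u'$ if
\begin{enumerate}[({A}1)]
\item $\sigma(f')+\sigma(h')=\sigma(u)$,
\item $P_{f'}P_{h'}\in\Lambda_u$, and
\item $P_{f'}P_{h'}P_g\in\Lambda_{u'}$ for all $g\in E_{w'}$.
\end{enumerate}

\begin{proposition}
Admissible pairs exist. If $(f', h')$ is an admissible pair with $|f'|$ as large as possible, then the target of $f'$ is a major successor of $u$.
\label{major}
\end{proposition}

\begin{proof}
Let $f\in E_v$ and $h\in E_w$ be the out-arcs of $u$, where $|v|\ge |w|$. The element $P_fP_h=Q_u$ lies in both $\Lambda_u$ and $A_u$, so $(f, h)$ is admissible. Therefore
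$$|f'|\ge |v|\ge |w|\ge |h'|.$$
Write $S=P_{f'}P_{h'}$. We consider two cases.

\noindent {\bf Case 1.} {\em Either $v=w$ or $\supp(v)\cap\supp(w)=\emptyset$.}

We use (A2). As $S(0)=1$, there are scalars $a_1$ and $a_2$ such that
$$S=(Q_v+a_1T_v)(Q_w+a_2T_w).$$
If $v=w$, this is because a binary quadratic form splits into linear factors. If the supports are disjoint, it is because $T_vT_w=0$.

Call a point $(x, \zeta)$ {\em fixed} if $\zeta\in K_{f'}$, and {\em moving} otherwise. By (F1), the elements $Q_v$, $T_v$, $Q_w$, $T_w$, and $P_{h'}$ are free of $C_{f'}$. If $a_1\in K_{f'}$, then all roots of the first factor are fixed. If $a_1\notin K_{f'}$, then all of its roots $r$ are moving, since $a_1=-Q_v(r)/T_v(r)$. The same holds for the second factor. On the other hand, by Lemma~\ref{roots}, the roots of $S$ are simple, and they consist of the non-empty set $Z_{f'}$ of moving points and the non-empty set $Z_{h'}$ of fixed points. Thus one of the two factors has exactly the roots $Z_{f'}$, and so it equals $P_{f'}$.

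It follows that $P_{f'}\in A_y$ for some $y\in\{v, w\}$. Comparing degrees, $\sigma_x(f')\le\sigma_x(y)$ for all $x$. Since $|f'|\ge |v|\ge |y|$, we have $\sigma(f')=\sigma(y)$, and $y$ is major. By Corollary~\ref{bundles}(i), $y$ is the target of $f'$.

\noindent {\bf Case 2.} {\em $v\neq w$ and $\supp(v)\cap\supp(w)\neq\emptyset$.}

We use (A3). Let $Z=Z_f\cup Z_h$ be the set of roots of $Q_u$, and recall that $T_u$ has no root in $Z$. We first show that there are scalars $\alpha$ and $\beta$, and a function $\varphi: Z\rightarrow L_u$, such that
\begin{equation}
\frac{S(r)}{T_u(r)}=\alpha+\beta\varphi(r)\quad\text{for all } r\in Z.
\label{affine}
\end{equation}
Let $g$ be an out-arc of $u'$ with target $w'$, so that $SP_g\in\Lambda_{u'}$. If $|w'|\ge |u|$, then $S\in A_u$ by Lemma~\ref{other}, and (\ref{affine}) holds with $\varphi=0$. If $|w'|<|u|$, write $SP_g=Q_ub_1+T_ub_2$, where $b_1, b_2\in A_{w'}$, and write $b_2=\alpha P_g+\beta T_{w'}$. As $g\notin\{f, h\}$, the element $P_g$ has no root in $Z$. So (\ref{affine}) holds with $\varphi=T_{w'}/P_g$, and the values of $\varphi$ lie in $L_u$ by (F2).

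Now $\tau=T_w/P_h$ is not constant on $Z_f$. Indeed, if it had constant value $\tau_0$, then $T_w-\tau_0P_h$ would be a non-zero element of $A_w$ vanishing on $Z_f$, contrary to Lemma~\ref{vanish}. Choose $r_1, r_2\in Z_f$ with $\tau(r_1)\neq\tau(r_2)$, and choose $r_3\in Z_h$. There are $\ell_1, \ell_2, \ell_3\in L_u$, not all zero, with $\sum_i\ell_i=0$ and $\sum_i\ell_i\varphi(r_i)=0$. By (\ref{affine}),
\begin{equation}
\sum_{i=1}^3\frac{\ell_i\,S(r_i)}{T_u(r_i)}=0.
\label{relation}
\end{equation}
The numerators lie in $L_u$, by (F2). By (\ref{value}) and its counterpart for $Z_h$, the three quantities $1/T_u(r_i)$ are non-zero $L_u$-multiples of
$$\frac{1}{M_f(1-M_h\tau(r_1))},\qquad \frac{1}{M_f(1-M_h\tau(r_2))},\qquad \frac{1}{M_h(1-M_f\tau_3)},$$
for some $\tau_3\in L_u$. These rational functions of $M_f$ and $M_h$ are linearly independent over $L_u$, since only the third has a pole along $M_h=0$ and the first two are not proportional. Hence (\ref{relation}) gives $\ell_iS(r_i)=0$ for each $i$. As the $\ell_i$ sum to zero and are not all zero, at least one of $\ell_1$ and $\ell_2$ is non-zero. Therefore $S$ has a root in $Z_f$, and so $f\in\{f', h'\}$ by Lemma~\ref{roots}.

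If $f=f'$, we are done. If $f=h'$, then $|w|=|f'|\ge |v|$, so $w$ is also major. The same argument with $f$ and $h$ interchanged now gives $h\in\{f', h'\}$. Thus $f'=h$, and its target is the major successor $w$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}
\label{proofsec}

We now return to real parameters. Let $\Delta_{\cN}$ be the product of the following polynomials:
\begin{enumerate}[(i)]
\item the weights $\omega_e$, and the differences $\omega_e-\omega_g$ for distinct arcs $e$ and $g$;

\item for each $x$, the leading coefficients, discriminants, and pairwise resultants of those $P_{e, x}$ that are not constant; and

\item for each non-empty set of elements of $R$, each a product of at most four of the $P_e$ (allowing repeats and the empty product), one non-zero minor of largest order of its matrix of coefficients.
\end{enumerate}
By Lemma~\ref{roots}, this is a non-zero polynomial in $(M, C, \omega)$, and hence in $(m, c, \kappa)$. For a regular pair, the weights are distinct and non-zero, and the $P_{e, x}$ have degrees $\sigma_x(e)$, simple roots, and no roots in common. Moreover, each set in (iii) has the same rank as it has when the parameters are indeterminates. Apart from comparisons of degrees, the tests in Corollary~\ref{bundles}(ii), Lemma~\ref{trial}, the last statement of Lemma~\ref{other}, and Proposition~\ref{major} involve only these ranks. Their conclusions therefore hold for every regular pair.

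It remains to extract the $P_e$ from the data. By Lemma~\ref{product}, $G_x$ extends analytically to a neighbourhood of $0$. So $\xi_x$ has finite moments of all orders, and the coefficient of $z^j$ in $G_x$ is $(-1)^j\,\mathbb E\binom{\xi_x}{j}$. With dots denoting derivatives in $z$, we have
\begin{equation}
-\frac{\dot G_x}{G_x}=\sum_{e\in E}\omega_e\frac{\dot P_{e, x}}{P_{e, x}}.
\label{logder}
\end{equation}
This is a rational function whose denominator has degree at most $d$ and whose numerator has degree less than $d$. Two such functions with the same first $2d$ Taylor coefficients are equal, since cross-multiplying their difference gives a polynomial of degree less than $2d$ that is divisible by $z^{2d}$. Thus the first $2d$ moments of $\xi_x$ determine (\ref{logder}), and it can be found by solving a linear system (Pad\'{e} approximation).

The poles of (\ref{logder}) are the roots of the $P_{e, x}$, and the residue at each root of $P_{e, x}$ is $\omega_e$. Hence the arcs above $x$ correspond to the distinct residues, and $\sigma_x(e)$ is the number of poles with residue $\omega_e$. The weight $\omega_e$ does not depend on $x$, so it identifies the same arc in different genomes. In this way the weights supply the labelling of ancestors that is assumed in~\cite{erd19}. To separate the residues without locating the poles, we use the Rothstein--Trager method of symbolic integration (see~\cite{bro05}). If (\ref{logder}) equals $a_x/b_x$ in lowest terms, then the residues are the roots $\omega$ of the resultant of $b_x$ and $a_x-\omega\dot b_x$. The greatest common divisor of $b_x$ and $a_x-\omega_e\dot b_x$, scaled to have constant term one, is $P_{e, x}$.

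\subsection{The algorithm}

The input to the following algorithm, which we call {\sc Family Size}, consists of $X$, $d$, and the first $2d$ moments of each $\xi_x$.

\begin{enumerate}[1.]
\item For each $x$, compute (\ref{logder}) and its residues. Create one arc $e$ for each value that is a residue for at least one leaf, and compute $P_e$, taking $P_{e, x}=1$ if this value is not a residue for $x$. Read $\sigma(e)$ from the degrees.

\item Partition the arcs into bundles using Corollary~\ref{bundles}(ii), and create one node for each bundle. The nodes of size one are the leaves, each named by its support. The node of largest size is the root.

\item Compute $\Lambda_u$ for each tree vertex $u$ using Lemma~\ref{trial}.

\item Process the tree vertices $u$ in order of decreasing size, as follows.
\begin{enumerate}[(a)]
\item If $u$ is the root, let $v$ be a node of largest size other than $u$.

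\item Otherwise, choose a processed tree vertex $u'$ that has $u$ as a successor. Find an admissible pair $(f', h')$ for $u$ and $u'$ with $|f'|$ as large as possible, and let $v$ be the node whose bundle contains $f'$.

\item Record $v$ as a successor of $u$, and find the other successor using Lemma~\ref{other}.
\end{enumerate}

\item Return the stack-free network with these successors.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main1}]
Every arc is above some leaf, so Step~1 finds all of the $P_e$. Steps~2 and~3 are correct by the results quoted in them. Every node other than the root is a successor of a tree vertex of strictly larger size. Hence the node chosen in Step~4(a) is a major successor of the root, and the vertex $u'$ in Step~4(b) exists. By Proposition~\ref{major}, Step~4(b) also finds a major successor. Step~4(c) is therefore correct, and the algorithm returns $\id(\cN)$ whichever choices it makes. Running it with a value of $d$ large enough for both $\cN$ and $\cN'$ proves (i).

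For (ii), note that $|E|\le d|X|$. Apart from finding the roots of the $|X|$ resultants, Step~1 uses a polynomial number of arithmetic operations. There are $O(|E|^6)$ trial spaces, and so Steps~2--4 need $O(|E|^7)$ rank computations, each on a matrix with a bounded number of rows and $O(d|X|)$ columns. If $\theta$ is rational, then so are the moments, the weights, and the $P_e$. Linear algebra, resultants, greatest common divisors, and factorisation over $\mathbb Q$~\cite{len82} all take polynomial time, and the last claim follows.
\end{proof}

\begin{corollary}
There is an estimator which, given the sizes of $n$ independent families generated by a regular pair $(\cN, \theta)$, almost surely returns $\id(\cN)$ for all sufficiently large $n$.
\label{consistent}
\end{corollary}

\begin{proof}
There are countably many networks on $X$, and the regular parameters of each form a countable union of compact sets. List the resulting pairs of a network and a compact set as $(\cN_i, \Theta_i)$, $i\ge 1$. Define the distance between two collections of size distributions to be the largest difference between corresponding distribution functions. The estimator returns $\id(\cN_i)$ for the least $i$ such that some member of $\Theta_i$ gives distributions within $n^{-1/4}$ of the empirical ones.

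By the Dvoretzky--Kiefer--Wolfowitz inequality and the Borel--Cantelli lemma, the true distributions are almost surely within $n^{-1/4}$ of the empirical ones for all large $n$. Let $j$ be least such that some member of $\Theta_j$ gives exactly the true distributions. By continuity and compactness, the distributions given by $\Theta_1, \ldots, \Theta_{j-1}$ are bounded away from the true ones. So the estimator eventually returns $\id(\cN_j)$, which is $\id(\cN)$ by Theorem~\ref{main1}(i).
\end{proof}

\subsection{Stacks cannot be resolved}

\begin{proof}[Proof of Proposition~\ref{sharp}]
If each leaf $v$ is given its own variable $z_v$, and we set $T_v=z_v$, then the proof of Lemma~\ref{product} gives the same product formula for the joint generating function. This formula depends only on the targets of the arcs, the out-arcs of the tree vertices, and the triples $(M_e, C_e, \omega_e)$.

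Match the root arcs of $\cN$ and $\cN'$, and use the isomorphism of the stack identifications to match their nodes and the arcs leaving their tree vertices. A bundle containing $j$ of these arcs has, in both networks, exactly $j-1$ arcs that leave reticulations. In each network, number the latter $1, \ldots, j-1$ so that the numbers increase on moving up from the node, and match arcs with equal numbers. Set $C_e=i$ for the arc numbered $i$, and set $C_e=j$ for the other $j$ arcs. Set $M_e=\omega_e=1$ for all arcs. In both networks this gives $m_e=1$, $c_e>0$, and $\kappa_e>0$, and so it defines points of $\Theta_{\cN}$ and $\Theta_{\cN'}$. The same is true for all nearby values of $(M, C, \omega)$, and these coordinates provide the required homeomorphism.
\end{proof}

\section{Proof of Theorem~\ref{main2}}
\label{switchsec}

A {\em power product} is a function, defined near $z=0$, of the form $\prod_i(1+a_iz)^{s_i}$, where the product is finite and the $a_i$ and $s_i$ are complex numbers. Two power products are {\em similar} if their ratio is a rational function. The following lemma is standard, and we include its short proof.

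\begin{lemma}
Pairwise dissimilar power products are linearly independent over $\mathbb C(z)$.
\label{indep}
\end{lemma}

\begin{proof}
Take a shortest non-trivial relation $\sum_ir_iH_i=0$, where the $r_i$ are non-zero rational functions. It has at least two terms. Divide it by $r_1H_1$ and differentiate. The first term disappears. Every other term becomes a rational multiple of $H_i/H_1$, and this multiple is non-zero because $r_iH_i/(r_1H_1)$ is not constant. Multiplying by $H_1$ gives a shorter relation, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Following the chosen arcs upwards from a leaf $x$ gives a random path $\pi=(e_0, e_1, \ldots, e_k)$ ending at $x$. Let $\gamma_{\pi}>0$ be its probability. Given $\pi$, only the arcs of $\pi$ affect $\xi_x$. Composing the maps in (\ref{arc}), as in Lemma~\ref{product}, gives $G_x=\sum_{\pi}\gamma_{\pi}H_{\pi}$, where
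$$H_{\pi}=\prod_{i=0}^k(1+D_iz)^{-(\kappa_{e_i}-\kappa_{e_{i-1}})},\qquad D_i=\sum_{j=i}^kc_{e_j}m_{e_{j+1}}\cdots m_{e_k},$$
and $\kappa_{e_{-1}}=0$. None of the exponents is an integer, and $D_0>D_1>\cdots>D_k>0$. So $H_{\pi}$ determines the exponents in their correct order, and their partial sums give the sequence $(\kappa_{e_0}, \ldots, \kappa_{e_k})$. Similarly, the similarity class of $H_{\pi}$ determines this sequence modulo integers. Hence distinct paths of one network give dissimilar functions.

Now equate the expressions for $G_x$ in $\cN$ and $\cN'$. Each similarity class contains at most one term from each side. By Lemma~\ref{indep}, the terms are equal in pairs, and setting $z=0$ shows that paired paths have the same probability and the same function $H_{\pi}$.

Name each arc by its value of $\kappa$. We have shown that, for each $x$, the two networks have the same paths from $e_0$ to $x$, with the same probabilities. Every arc, and every pair of consecutive arcs, lies on such a path. So the networks have the same arcs, the same pairs of consecutive arcs, and the same arc into each leaf. This determines the vertices, since two arcs enter the same non-leaf vertex precisely if some arc follows both, and the tail of an arc is the head of any arc that it follows. Lastly, if $e$ enters a reticulation above $x$, then $\gamma_e$ is the probability that $\pi$ uses $e$ given that it passes through that reticulation.
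\end{proof}

Lemma~\ref{indep} also deals with absent families. Conditioning $\xi_x$ on being positive replaces $G_x$ by $b\,G_x+(1-b)$ for an unknown constant $b>0$. Suppose that two pairs give the same conditional distribution at $x$. Then, with primes referring to the second pair,
$$b\,G_x-b'G'_x+(b'-b)=0.$$
For regular pairs in which $\kappa_{e_0}$ is not an integer, neither $G_x$ nor $G'_x$ is similar to the constant function $1$. Under the hypotheses of Theorem~\ref{main2}, no $H_{\pi}$ is similar to $1$. In both cases Lemma~\ref{indep} gives $b=b'$, and so $G_x=G'_x$. Thus Theorem~\ref{main1}(i), with this one extra condition, and Theorem~\ref{main2} remain true if we observe only the families present in each genome.

\section{Conclusion}
\label{last}

Theorem~\ref{main1} addresses both limitations of reconstruction from ancestral profiles. For generic rates, the path counts are the numbers of singularities, of each exponent, of the generating function of family sizes in a single genome. The positions of these singularities then determine the stack identification of the network, whether or not it is orchard. By Proposition~\ref{sharp}, the order of the reticulations in a stack is beyond the reach of gene counts under pooling. By Theorem~\ref{main2}, it is visible when each family follows one parent.

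These results do not yet give a practical method. Recovering poles and residues from estimated moments is sensitive to noise, and a genome has only some thousands of families. We have also assumed that all families share the same rates, while different lineages do not. It would be useful to know how many families are needed, and how far the joint counts across species reduce this number.

We close with two questions. Does Theorem~\ref{main1} extend to networks in which some reticulations pool and others switch? And if genes are duplicated and lost but never gained below the root, so that the weights no longer label the arcs, which networks are determined by the joint distribution of the family sizes?

\end{document}
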